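\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof that $f(n,5,8)=\frac67n+o(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(n,5,8)$ be the least number of colors needed to color the edges of $K_n$ so that any five vertices span at least eight colors. Bennett, Cushman and Dudek proved that $f(n,5,8)=\frac67n+o(n)$. We give a short proof. We show that it suffices to color one fixed complete graph so that few colors meet each vertex, and we write down such a coloring explicitly. We also prove the lower bound $\frac67(n-1)$ by a direct count.
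\end{abstract}

\maketitle

\section{Introduction}

The following variant of the Ramsey problem goes back to Erd\H{o}s and Shelah \cite{E75}.

\begin{definition}
An edge-coloring of $K_n$ is a \emph{$(p,q)$-coloring} if any $p$ vertices span at least $q$ colors. We write $f(n,p,q)$ for the least number of colors in such a coloring.
\end{definition}

Erd\H{o}s and Gy\'arf\'as \cite{EG97} showed that, for fixed $p$, the smallest $q$ for which $f(n,p,q)$ grows linearly is $\binom p2-p+3$. For $p=4$ the leading coefficient at this threshold is $\frac56$. This was proved by Bennett, Cushman, Dudek and Pra\l at \cite{BCDP}, and again by Joos and Mubayi \cite{JM}. For $p=5$, Gomez-Leos, Heath, Parker, Schwieder and Zerbib \cite{GHPSZ} proved that $\frac67(n-1)\le f(n,5,8)\le n+o(n)$; the second inequality is also in \cite{BCD25}. Bennett, Cushman and Dudek \cite{BCD24} then closed the gap.

\begin{theorem}[\cite{GHPSZ,BCD24}]\label{thm:main}
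As $n\to\infty$,
\[
f(n,5,8)=\frac67n+o(n).
\]
\end{theorem}

The purpose of this paper is to give a simpler proof of both bounds. The only earlier proof of the upper bound that we know of is the one in \cite{BCD24}. It colors most edges with the conflict-free matching theorem of Glock, Joos, Kim, K\"uhn and Lichev \cite{GJKKL}. It then establishes several quasirandom properties of this partial coloring, using test functions, a further lemma from \cite{GJKKL} and a long case analysis. Finally it colors the remaining edges with a theorem of Delcourt and Postle \cite{DP}.

Our proof applies the theorem of Delcourt and Postle once, and this colors every edge. There are no leftover edges, and we need no information about the matching beyond its existence. The only other tools are Hoeffding's inequality and the prime number theorem.

\section{Gadgets and seeds}

Many recent constructions in this area pack copies of a small colored graph, called a gadget. We use the gadget $\Gamma$ of \cite{BCD24}, shown in Figure~\ref{fig:gadget}. Its edges $xu,xv$ are red, its edges $yz,yw$ are green, and its edges $uv,xy,zw$ are blue. Each vertex sees two colors, so the $14$ edge-ends of $\Gamma$ use only $12$ vertex--color pairs. This is the source of the ratio $\frac67$.

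\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2,vert/.style={circle,fill=black,inner sep=.7mm}]
\node[vert,label=left:$u$] (u) at (-1.6,.55) {};
\node[vert,label=left:$v$] (v) at (-1.6,-.55) {};
\node[vert,label=above:$x$] (x) at (-.6,0) {};
\node[vert,label=above:$y$] (y) at (.6,0) {};
\node[vert,label=right:$z$] (z) at (1.6,.55) {};
\node[vert,label=right:$w$] (w) at (1.6,-.55) {};
\draw[thick,red] (u)--(x)--(v);
\draw[thick,green!60!black] (z)--(y)--(w);
\draw[thick,blue] (u)--(v) (x)--(y) (z)--(w);
\end{tikzpicture}
\caption{The gadget $\Gamma$.}\label{fig:gadget}
\end{figure}

In work on the Brown--Erd\H{o}s--S\'os problem, one often first assembles many gadgets into a large configuration of fixed size, a \emph{seed}, and then packs copies of the seed. See Glock \cite{G19}, Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko \cite{GJKKLP}, and Chao, Huang and Liu \cite{CHL}. We adapt this strategy to colorings. Our seed comes from an induced packing of $\Gamma$. Frankl and F\"uredi \cite{FF} proved that near-perfect induced packings exist for every graph, but we construct ours directly, by the classical method of cyclotomic difference families (see Wilson \cite{W72}). We also borrow from \cite{BCDP,JM,BCD24} the idea of choosing in advance, for each color, a random set of vertices that it will not touch. The new step is Proposition~\ref{prop:lift}, which passes from the seed to $K_n$.

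\section{Lower bound}

The number of \emph{repeats} in a set of vertices is the number of edges it spans minus the number of colors on them. For $n\ge5$, a coloring of $K_n$ is a $(5,8)$-coloring exactly when no set of at most five vertices has three or more repeats.

\begin{definition}
A \emph{cherry} is a pair of edges $xu,xv$ of the same color. Its \emph{apex} is $x$, its \emph{base} is $uv$ and its \emph{triangle} is $xuv$. It is \emph{open} if the color of $uv$ does not appear at $x$. It is \emph{bridged} if $uv$ and $xu$ have different colors and some edge $xy$, called a \emph{bridge}, has the color of $uv$. In the remaining case its triangle is monochromatic.
\end{definition}

Fix a $(5,8)$-coloring of $K_n$ with $N$ colors, where $n\ge6$. We show that $N\ge\frac67(n-1)$. Cherries and missing colors are also counted in \cite{GHPSZ,BCD24}, but we will not need to classify the monochromatic components.

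Call a pair $(x,c)$ \emph{missing} if color $c$ does not appear at vertex $x$. The number $k$ of edges of color $c$ at $x$ satisfies $k\le1+\binom k2$, with a surplus of one when $k=0$. Summing over all pairs gives
\begin{equation}\label{eqn:count}
n(n-1)\le nN+\#\{\text{cherries}\}-\#\{\text{missing pairs}\}.
\end{equation}

\begin{observation}\label{obs:apex}
Two cherries with the same apex, each open or bridged, have bases of different colors.
\end{observation}

\noindent Otherwise, on at most five vertices, the edges of the two cherries give two repeats and the bases give a third.

We assign distinct missing pairs to the cherries that are not bridged. An open cherry receives its apex together with the color of its base. These pairs are distinct by Observation~\ref{obs:apex}. Now consider a monochromatic triangle, of color $c$. It has two repeats, so no other edge has color $c$ and no open cherry has a base of color $c$. Thus $c$ lies in $n-3\ge3$ unassigned missing pairs, enough for the three cherries in the triangle. If $b$ is the number of bridged cherries, then \eqref{eqn:count} now gives $nN\ge n(n-1)-b$.

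Choose one bridge for each bridged cherry. The set $\{x,u,v,y\}$ spanned by the cherry and its bridge has two repeats. It cannot share two vertices with the triangle of another cherry, since that would add a third repeat and at most one vertex. So the triangles of the bridged cherries are edge-disjoint and contain no chosen bridge. By Observation~\ref{obs:apex}, an edge is the bridge of at most two cherries, one at each end. Hence $3b+\frac b2\le\binom n2$, that is, $b\le\frac17n(n-1)$. It follows that $N\ge\frac67(n-1)$.

\section{Preliminaries for the upper bound}

\subsection{Intuition}
It is easy to control the number of colors at each vertex: pack induced copies of $\Gamma$, and give private colors to every copy and to every uncovered edge. The total number of colors is then quadratic, so color classes must be merged. The danger is that a merged color comes back too close to one of its own edges. We therefore divide $K_n$ into cliques of bounded size, and require a color used in a clique to avoid all the other vertices of that clique. This costs almost nothing, because for each color the avoided vertices can be taken from one set of $\eps n$ vertices. The same rule applies to the edges inside and outside the gadgets, which is why one phase suffices.

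\subsection{Tools and notation}
A \emph{conflict system} for a hypergraph $\mc H$ is a family of matchings of $\mc H$, each with at least two edges. Its members are called \emph{conflicts}.

\begin{theorem}[Delcourt and Postle {\cite[Theorem~1.16]{DP}}]\label{thm:DP}
For all integers $k,g\ge2$ and all $\beta\in(0,1)$ there are $\alpha>0$ and $d_0$ such that the following holds for $d\ge d_0$. Let $\mc H$ be a hypergraph with vertex partition $X\cup Y$, in which every edge has at most $k$ vertices, exactly one of them in $X$. Let $\mc C$ be a conflict system for $\mc H$ whose conflicts have size at most $g$. Suppose that:
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} any two vertices lie in at most $d^{1-\beta}$ common edges;
\item\label{H2} all degrees in $X$ are at least $(1+d^{-\alpha})d$, and all degrees in $Y$ are at most $d$;
\end{enumerate}
\begin{enumerate}[label=\textup{(C\arabic*)}]
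\item\label{C1} for $2\le s\le g$, each edge lies in at most $\alpha d^{s-1}\log d$ conflicts of size $s$;
\item\label{C2} for $2\le\ell<s\le g$, any $\ell$ edges lie in at most $d^{s-\ell-\beta}$ common conflicts of size $s$;
\item\label{C3} for each edge $h$ and vertex $v\notin h$, at most $d^{1-\beta}$ edges $h'\ni v$ have $\{h,h'\}\in\mc C$;
\item\label{C4} for distinct edges $h,h'$, at most $d^{1-\beta}$ edges $h''$ have $\{h,h''\},\{h',h''\}\in\mc C$.
\end{enumerate}
Then $\mc H$ has a matching that covers $X$ and contains no conflict.
\end{theorem}

\begin{theorem}[Hoeffding's inequality \cite{H63}]
If $\xi$ is a sum of at most $M$ independent random variables with values in $[0,b]$, then $\Pr(|\xi-\mathbb E\xi|\ge t)\le2\exp\big(-2t^2/(Mb^2)\big)$ for all $t>0$.
\end{theorem}

\subsection{Overview of the coloring}

\begin{definition}
A \emph{$\lambda$-seed} is a $(5,8)$-coloring of $K_m$, for some prime power $m\ge5$, in which every cherry is bridged and every vertex sees fewer than $\lambda(m-1)$ colors.
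\end{definition}

The total number of colors in a seed is unrestricted. The upper bound in Theorem~\ref{thm:main} follows at once from the next two propositions.

\begin{prop}\label{prop:seed}
There is a $\lambda$-seed for every $\lambda>\frac67$.
\end{prop}

\begin{prop}\label{prop:lift}
If there is a $\lambda$-seed, then $f(n,5,8)\le\lambda n+o(n)$.
\end{prop}

\section{The seed}

Here we prove Proposition~\ref{prop:seed}. Let $\F$ be a large finite field of characteristic $29$, and let $m=|\F|^9$. Let $G$ be the graph on $\F^9$ in which two vectors are adjacent if they differ in every coordinate.

\begin{claim}
The edges of $G$ can be partitioned into induced copies of $\Gamma$ so that each vertex plays each of the six roles equally often.
\end{claim}

\begin{proof}
We first define one copy $\phi:V(\Gamma)\to\F^9$. In the first coordinate, $u,v,x,y,z,w$ take the values $0,1,3,9,13,22$, respectively. The other eight coordinates correspond to the eight non-edges of $\Gamma$. In such a coordinate, both ends of the non-edge take the value $0$, and the other four vertices take the values $1,2,3,4$. Then $\phi$ is an induced copy of $\Gamma$ in $G$. So is $t\phi+s$, multiplied coordinatewise, for any $t\in(\F^*)^9$ and $s\in\F^9$.

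In the first coordinate, the differences along the $14$ oriented edges of $\Gamma$ form the set $D=\pm\{1,2,3,4,6,9,13\}$. Modulo $29$ we have $12D=\pm\{12,5,7,10,14,8,11\}$, so $D$ and $12D$ partition $\F_{29}^*$. Let $R$ consist of the elements $r$ and $12r$, where $r$ runs over a set of coset representatives of $\F_{29}^*$ in $\F^*$. Every element of $\F^*$ is then uniquely a product of an element of $R$ and an element of $D$.

Take the copies $t\phi+s$ with $t\in T:=R\times(\F^*)^8$ and $s\in\F^9$. Given an oriented edge of $G$, its difference in the first coordinate determines $t_1$ and the corresponding oriented edge of $\Gamma$. The other differences then determine the rest of $t$, and either end determines $s$. So each edge of $G$ lies in exactly one copy. Each vertex plays each role once for every $t\in T$.
\end{proof}

Color each copy as in Figure~\ref{fig:gadget} with three colors of its own, and give each non-edge of $G$ a color of its own. In this coloring of $K_m$ every cherry is bridged. Each vertex has degree $(|\F|-1)^9$ in $G$, and by the claim it sees $12$ colors for every $14$ of these edges. So the number of colors it sees is
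\[
m-1-\tfrac17(|\F|-1)^9,
\]
which is less than $\lambda(m-1)$ when $\F$ is large enough.

It remains to check that a set $S$ of five vertices has at most two repeats. The copies are induced and edge-disjoint, so the common vertices of two copies are pairwise non-adjacent. Since $\Gamma$ is covered by two triangles, two copies share at most two vertices, and a triangle of one copy meets any other copy in at most one vertex.

A copy that contributes a repeat to $S$ meets $S$ in a triangle or in at least four vertices. If some copy meets $S$ in at least four vertices, then by the last paragraph no other copy contributes. We are then done, since deleting any vertex of $\Gamma$ leaves two repeats. Otherwise the repeats in $S$ come from edge-disjoint triangles, one from each, and at most two such triangles fit on five vertices. \qed

\section{From the seed to $K_n$}

Here we prove Proposition~\ref{prop:lift}. Fix a $\lambda$-seed on $m$ vertices and a constant $0<\eps<\frac12$. We show that for large $n$ there is a $(5,8)$-coloring of $K_n$ with
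\[
N:=\lceil(1+4\eps)\lambda n\rceil
\]
colors. Implicit constants may depend on the seed, $\lambda$ and $\eps$.

We may assume that $n=pq$, where $q$ is a power of $m$, $p$ is prime, and $q\le p=O(q)$. Indeed, given $n_0$, take the largest power $q\le\sqrt{n_0}$ of $m$ and the least prime $p\ge n_0/q$. Then $n_0\le pq=(1+o(1))n_0$ by the prime number theorem, and $f(n,5,8)$ is nondecreasing in $n$.

\subsection{Blocks and tiles}
Let $V=\{1,\dots,q\}\times\Z_p$ be the vertex set of $K_n$. A \emph{line} is a set $\{(i,x+iy):1\le i\le q\}$ with $x,y\in\Z_p$. Every vertex is on $p$ lines, and two vertices with different first coordinates are on exactly one common line.

Identify each line with the vector space of size $q$ over $\F_m$, by independent uniformly random bijections. The one-dimensional affine subspaces then become sets of $m$ vertices, which we call \emph{large blocks}. The pairs of vertices with equal first coordinates are \emph{small blocks}. Every pair of vertices lies in exactly one block.

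Call three distinct vertices \emph{flat} if they lie in one block. Each pair is in fewer than $m$ flat triples. A \emph{bowtie} is a sequence $(a,b,o,a',b')$ of distinct vertices such that $oaa'$ and $obb'$ are flat. Note that $(b,a,o,b',a')$ and $(a',b',o,a,b)$ are then bowties too. Define
\begin{align*}
\mc B(\{w\})&=\{\text{blocks containing }w\},\\
\mc B(\{a,b\})&=\{\text{blocks containing $a'$ and $b'$ for some bowtie }(a,b,o,a',b')\}.
\end{align*}
Both families always have size $O(n)$, since $a,b,o$ leave at most $m^2$ choices for $a',b'$. The bijections are random only for the sake of the next lemma.

\begin{lemma}\label{lem:generic}
The bijections can be chosen so that $|\mc B(e)\cap\mc B(W)|=O(n^{5/6})$ for every pair $e$ and every set $W\ne e$ of one or two vertices.
\end{lemma}

\begin{proof}
Write $e=\{a,b\}$ with $a\notin W$. Call a line \emph{hidden} if it contains $a$ and misses $W\cup\{b\}$, and condition on the bijections of all other lines. This reveals every flat triple that meets $W\cup\{b\}$. At most three lines through $a$ are not hidden, so only $O(q)$ bowties $(a,b,o,a',b')$ have $o$ on one of them. In every other bowtie that starts with $a,b$, the vertices $o$ and $a'$ lie on a common hidden line.

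Call $(o,a',b')$ a \emph{candidate} if $a,b,o,a',b'$ are distinct, $o$ and $a'$ lie on a common hidden line $L$, the triple $obb'$ is flat, and the block through $a'$ and $b'$ belongs to $\mc B(W)$. Here $b'\notin L$, because the line through $o$ and $b'$ contains $b$. Since $L$ is the only hidden line through $a'$, the block through $a'$ and $b'$ has been revealed. So the conditioning determines the set of candidates. There are $O(n)$ of them: choose a block in $\mc B(W)$, then $a'$ and $b'$ in it, and then $o$ in the block through $b$ and $b'$.

Let $\xi$ count the candidates for which $oaa'$ is flat, so that $|\mc B(e)\cap\mc B(W)|\le\xi+O(q)$. Each candidate is counted with probability $\frac{m-2}{q-2}$, so $\mathbb E\xi=O(q)$. There are at most $p$ hidden lines, and they contribute to $\xi$ independently, at most $m^2q$ each. By Hoeffding's inequality, $\xi\le\mathbb E\xi+q^{5/3}=O(n^{5/6})$ except with probability $\exp(-\Omega(q^{1/3}))$. A union bound over the $O(n^4)$ choices of $e$ and $W$ completes the proof.
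\end{proof}

Fix such bijections. Color each large block as a copy of the seed and each small block with one color, using disjoint sets of colors for different blocks. We call this the \emph{initial coloring}, and we call its color classes \emph{tiles}. For a tile $P$, let $B(P)$ be its block and let $V(P)\subseteq B(P)$ be the set of vertices it covers.

The initial coloring is a $(5,8)$-coloring. To see this, consider the blocks that meet a given $5$-set in at least three vertices. Either there is at most one, and we use the seed, or there are two and each meets the set in a triple. A triple has at most one repeat, as the seed has no monochromatic triangle.

A vertex lies in at most $n/(m-1)$ large blocks and fewer than $p=o(n)$ small blocks. So for large $n$, each vertex is covered by at most $\lambda n$ tiles.

\subsection{Setting up the application of Theorem~\ref{thm:DP}}
We will give each tile a color from $[N]=\{1,\dots,N\}$. For each $c\in[N]$ form a set $Z_c\subseteq V$ by including every vertex with probability $\eps$, all choices being independent. For a tile $P$, the event
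\begin{equation}\label{eqn:allowed}
B(P)\setminus Z_c=V(P)
\end{equation}
has some probability $\pi_P\ge\eps^m$. If it occurs, we independently declare $c$ \emph{allowed} for $P$ with probability $\eps^m/\pi_P$. Thus each color is allowed for each tile with probability exactly $\eps^m$.

Let $X$ be the set of tiles and let $Y=V\times[N]$. Whenever $c$ is allowed for $P$, the hypergraph $\mc H$ has the edge
\[
P_c:=\{P\}\cup\big(V(P)\times\{c\}\big).
\]
A matching that covers $X$ gives each tile a color, in such a way that tiles of the same color are vertex-disjoint.

\begin{observation}\label{obs:flat}
Let $P_c$ and $Q_c$ be disjoint edges of $\mc H$, and let $e\in P$ and $f\in Q$. Then $e\cup f$ consists of four vertices and contains no flat triple.
\end{observation}

\noindent Indeed, $V(Q)$ avoids both $V(P)$ and $Z_c$, so by \eqref{eqn:allowed} it avoids $B(P)$. Likewise $V(P)$ avoids $B(Q)$, and every triple in $e\cup f$ contains $e$ or $f$.

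Now consider a matching of $\mc H$ of the form $\{P^1_{c_1},Q^1_{c_1},\dots,P^j_{c_j},Q^j_{c_j}\}$, where $c_1,\dots,c_j$ are distinct. We make it a conflict if there are edges $e_i\in P^i$ and $f_i\in Q^i$ for which one of the following holds, where $S_i=e_i\cup f_i$ and $S=S_1\cup\dots\cup S_j$.
\begin{itemize}
\item \textbf{Type 1:} $j=1$, and $e_1=ab$, $f_1=a'b'$ for some bowtie $(a,b,o,a',b')$.
\item \textbf{Type 2:} $j=2$ and $S_1=S_2$.
\item \textbf{Type 3:} $j=2$, $|S|=5$, and $S$ contains a flat triple.
\item \textbf{Type 4:} $j=3$, $|S|=5$, and $S_1,S_2,S_3$ are distinct.
\end{itemize}

\begin{claim}\label{clm:valid}
A matching of $\mc H$ that covers $X$ and contains no conflict gives a $(5,8)$-coloring.
\end{claim}

\begin{proof}
Let $U$ be a set of five vertices, with $r\le2$ repeats in the initial coloring. Tiles of the same color are vertex-disjoint, so at most two of them have an edge in $U$. Let $j$ be the number of colors for which there are two, and for each such color choose edges $e_i,f_i$ in $U$ from its two tiles. In the new coloring $U$ has $r+j$ repeats. Suppose that $r+j\ge3$, so that $j\ge1$.

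The sets $S_i=e_i\cup f_i$ are distinct, as there is no conflict of Type~2. Hence $j\le2$, as there is none of Type~4. If $j=2$, then $r\ge1$, so $U$ contains a flat triple and we have a conflict of Type~3.

So $j=1$ and $r=2$. Let $o$ be the vertex of $U\setminus S_1$. By Observation~\ref{obs:flat} every flat triple in $U$ contains $o$, and so no block contains four vertices of $U$. The two initial repeats therefore come from two cherries in different blocks, whose triangles meet only in $o$. If these triangles are not $\{o\}\cup e_1$ and $\{o\}\cup f_1$, we have a conflict of Type~1. If they are, recall that both cherries are bridged, so a tile with an edge in either triangle covers all three of its vertices. Then the tiles of $e_1$ and $f_1$ both cover $o$, a contradiction.
\end{proof}

\subsection{Checking the conditions of Theorem~\ref{thm:DP}}
We take $k=m+1$, $g=6$, $\beta=\frac1{10}$ and
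\[
d=(1+2\eps)\eps^m\lambda n=\Theta(n).
\]
Each block has $O(1)$ tiles, and two vertices of $K_n$ lie in just one block. So two vertices of $\mc H$ lie in $O(1)$ common edges, which gives \ref{H1}.

\begin{claim}
With probability $1-o(1)$, condition \ref{H2} holds.
\end{claim}

\begin{proof}
The degree of a tile is binomial, with mean at least $(1+4\eps)\eps^m\lambda n$. This exceeds $(1+d^{-\alpha})d$ by $\Omega(n)$. The degree of $(v,c)$ is zero if $v\in Z_c$. Conditioned on $v\notin Z_c$, its mean is at most $\eps^m\lambda n/(1-\eps)$, which is below $d$ by $\Omega(n)$ because $\eps<\frac12$. The blocks through $v$ are disjoint apart from $v$, so they contribute to this degree independently, at most $m$ each. By Hoeffding's inequality each of the $O(n^2)$ vertices of $\mc H$ violates \ref{H2} with probability $e^{-\Omega(n)}$.
\end{proof}

Fix an outcome for which \ref{H2} holds. The rest of the argument is deterministic.

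\begin{claim}
Conditions \ref{C3} and \ref{C4} hold, and so does \ref{C1} for $s=2$.
\end{claim}

\begin{proof}
A conflict of size two has the form $\{P_c,Q_c\}$, with $B(Q)\in\mc B(e)$ for one of the $O(1)$ edges $e\in P$. So $P_c$ lies in $O(n)$ such conflicts, which gives \ref{C1}. A vertex of $X$ lies in at most one of these edges $Q_c$. If a vertex $(w,c)$ of $Y$ lies in $Q_c$, then also $B(Q)\in\mc B(\{w\})$. If $Q_c$ forms a conflict with a second edge $P'_c$, then also $B(Q)\in\mc B(e')$ for some $e'\in P'$, and $e'\ne e$ since tiles are edge-disjoint. In both cases Lemma~\ref{lem:generic} leaves $O(n^{5/6})\le d^{1-\beta}$ choices for $Q$.
\end{proof}

\begin{claim}
Let $j\in\{2,3\}$. Each edge of $\mc H$ lies in $O(n^{2j-1})$ conflicts of size $2j$. For $2\le\ell<2j$, any $\ell$ edges lie in $O(n^{2j-\ell-1})$ common conflicts of size $2j$. Hence \ref{C1} and \ref{C2} hold.
\end{claim}

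\begin{proof}
Up to $O(1)$ choices, a conflict is determined by the vertices of $S$ and the colors $c_1,\dots,c_j$. We call these its \emph{parameters}, and each has $O(n)$ possible values. Types~2 and~4 have $2j+2$ parameters. Type~3 has $2j+3$, but we save a factor of $n$ unless its flat triple is already fixed, since an unfixed vertex of that triple can be chosen last, in fewer than $m$ ways.

Given $\ell$ edges of $\mc H$, there are $O(1)$ ways to assign them roles in a conflict and to choose the corresponding edges $e_i$ or $f_i$ in their tiles. If $\ell=1$, this fixes two vertices and one color, leaving $O(n^{2j-1})$ conflicts of each type.

Let $2\le\ell<2j$, and let $t<j$ be the number of indices $i$ for which both $e_i$ and $f_i$ are fixed. Then $\ell-t$ colors are fixed. At least $3+t$ vertices are fixed: for $t=0$ those of two distinct edges, for $t=1$ those of some $S_i$, and for $t=2$ those of two distinct sets $S_i$. So at least $\ell+3$ parameters are fixed, which settles Types~2 and~4.

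For Type~3 we need one more factor of $n$. We gain it if more than $3+t$ vertices are fixed. If exactly $3+t$ are fixed, we show that they lie in $S_1$ or $S_2$. By Observation~\ref{obs:flat} the flat triple is then not fixed, and again we gain the factor. For $t=1$ the fixed vertices form $S_1$ or $S_2$. For $t=0$ they form a triple, say $e_1\cup e_2$. If neither $S_1$ nor $S_2$ contained this triple, then $f_1$ and $f_2$ would both equal $S\setminus(e_1\cup e_2)$. This is impossible, as they belong to different tiles.
\end{proof}

Theorem~\ref{thm:DP} and Claim~\ref{clm:valid} now give a $(5,8)$-coloring of $K_n$ with at most $N$ colors. Since $\eps$ was arbitrary, this proves Proposition~\ref{prop:lift}, and with it Theorem~\ref{thm:main}. \qed

\section{Concluding remarks}

We keep the seed and $\eps$ fixed as $n$ grows, so we obtain no explicit rate for the term $o(n)$. The longer argument of \cite{BCD24} gives the rate $O(n\log^{-1/10}n)$.

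Proposition~\ref{prop:lift} uses nothing about the gadget beyond the fact that its cherries are bridged. It turns a bound on the number of colors at each vertex of one finite graph into a bound on the total number of colors for $K_n$. It would be interesting to know whether a similar reduction holds at the linear threshold for $p\ge6$.

\end{document}
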